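\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Two-way prime races and zeros off the critical line]
{Two-way prime races and zeros off the critical line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ford, Konyagin and Lamzouri that a
certain thin configuration of zeros of a Dirichlet $L$-function to the right
of the critical line would confine the inequality $\pi(x;q,a)>\pi(x;q,b)$ to
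a set of asymptotic density zero.
\end{abstract}

\maketitle

\section{Introduction}

Write $\pi(x;q,a)$ for the number of primes up to $x$ in the reduced class
$a$ modulo $q$, and $P_{q;a,b}$ for the set of real $x\ge2$ at which
$\pi(x;q,a)>\pi(x;q,b)$. The two-way prime race problem asks how large this
set is; see \cite{GM} and \cite{Ma} for its history. Littlewood \cite{Li}
showed that the lead changes infinitely often when $q=3$ or $4$. Under the
Generalized Riemann Hypothesis (GRH), Kaczorowski \cite{Ka} obtained positive
lower density for $P_{q;a,b}$ when $a$ or $b$ is $1$. Under GRH and a linear
independence hypothesis on the zeros, Rubinstein and Sarnak \cite{RS}
obtained a positive logarithmic density for every race.

Ford and Konyagin \cite{FK,FK2} found configurations of zeros off the
critical line that would eventually forbid some orderings in races with three
or more contestants. For two contestants, Ford, Konyagin and Lamzouri
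\cite[Theorem 1.1]{FKL} gave the following result, and our purpose is to
prove it more simply. Put $\mathcal S(X)=\mathcal S\cap[2,X]$ for
$\mathcal S\subset\mathbb R$. Zeros are always counted with multiplicity.

\begin{thm}\label{main}
Let $a,b$ be distinct reduced residues modulo $q\ge3$, let $\chi$ be a
character modulo $q$ with $\chi(a)\ne\chi(b)$, and let $\xi\in[0,2\pi)$ be
the argument of $\chi(a)-\chi(b)$. Given $\frac12<\sigma<1$,
$0<\delta<\sigma-\frac12$ and $A>0$, let $\B=\B(\xi,\sigma,\delta,A)$ be any
of the multisets of Section \ref{sec:B}. Assume that in the region
\[
 \mathcal R=\{s:\re s\ge\sigma-\delta,\ \im s\ge0\}
\]
the zeros of $L(s,\chi)$ are exactly the elements of $\B$, and the
$L$-functions of the other nonprincipal characters modulo $q$ do not vanish.
Then $\meas P_{q;a,b}(X)=o(X)$ as $X\to\infty$.
\end{thm}

{\bf Remarks.} The zeros in $\B$ come in blocks. Up to a positive weight and
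a rotation, each block contributes to the explicit formula a Ces\`aro mean of
the series $z+z^2+\cdots$ with $|z|=1$. The bias comes from the identity
$\re\frac{z}{1-z}=-\frac12$.

This mechanism, expressed through the Fej\'er kernel, is due to \cite{FKL}.
So is the observation that only the blocks with index near $(\log x)^{1/16}$
matter, and that their rotations are small. We simplify the argument in three
places. We sum over all of $\B$ and leave each error term inside its own
block, which removes the adapted truncation and the separate optimization of
the errors. One inequality disposes of all the remote blocks, with no division
into ranges. Finally, we work on $[X,2X]$, where the weights are essentially
constant, so that a single first moment replaces the study of level sets of
the Fej\'er kernel. This moment also supplies an estimate that is missing from
the arXiv version of \cite{FKL}; see the end of Section \ref{sec:proof}. The
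only results we quote are the classical explicit formula and zero count
in \cite{Da}.

A proof of GRH for Dirichlet $L$-functions has recently been announced by
Alp\"oge (see the accounts in \cite{AC,Cr}). It would make the hypothesis of
Theorem \ref{main} void, but it lies far deeper, and we make no use of it.
Our argument determines the sign, on a set of density one, of an explicit
series over $\B$, and that statement has content whether or not the points of
$\B$ are zeros of an $L$-function.

The same proof gives the companion result \cite[Theorem 1.2]{FKL} on the set
$P_1=\{x\ge2:\pi(x)>\li(x)\}$.

\begin{thm}\label{zeta}
Let $\sigma,\delta,A$ be as above, let $\xi\in\{0,\pi\}$, and assume that the
zeros of $\zeta(s)$ in $\mathcal R$ form a multiset $\B(\xi,\sigma,\delta,A)$.
Then $P_1$ has asymptotic density $0$ if $\xi=0$, and $1$ if $\xi=\pi$.
\end{thm}

\section{The multisets $\B$}\label{sec:B}

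We recall the construction of \cite{FKL}. Take any real sequences with
\begin{equation}\label{param}
 e^{j^8}\le\gamma_j\le2e^{j^8},\qquad
 \Bigl|\delta_j-\frac1{j^8}\Bigr|\le\frac1{j^9},\qquad
 \Bigl|\theta_j-\frac{\xi-\pi/2}{j^{16}}\Bigr|\le\frac1{j^{17}},
\end{equation}
and any $j_0$ large enough that $\gamma_j>A$ and $0<\delta_j\le\delta$ for
$j\ge j_0$.\footnote{The inequality $\delta_j>0$ is automatic for $j\ge2$ and
is tacit in \cite{FKL}. It only rules out $j_0=1$, $\delta_1=0$, where the
single oscillating term from $\rho_{1,1}$ would dominate the explicit formula.}
The $j$th \emph{block} consists of the points
\[
 \rho_{j,k}=\sigma-\delta_j+i(k\gamma_j+\theta_j)\qquad(1\le k\le j^3),
\]
where $\rho_{j,k}$ has multiplicity $k(j^3+1-k)$, and $\B$ is the union of
the blocks with $j\ge j_0$. From now on $j\ge j_0$, and implied constants may
depend on $q$, $\B$ and its parameters. All points of $\B$ lie above the real
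axis. The $j$th block has at most $j^9$ elements, each of modulus
$\gg\gamma_j$, so $\sum_{\rho\in\B}|\rho|^{-1/2}<\infty$.

\section{Preliminary Results}

We begin with a routine form of the explicit formula (compare
\cite[Lemma 1.1]{FK}). Set $c=\chi(a)-\chi(b)$ and
$\Delta(x)=\phi(q)\bigl(\pi(x;q,a)-\pi(x;q,b)\bigr)$.

\begin{lem}\label{explicit}
Under the hypotheses of Theorem \ref{main}, for $x\ge2$,
\begin{equation}\label{EF}
 \Delta(x)\log x=-2\re\biggl(\overline c\sum_{\rho\in\B}\frac{x^\rho}{\rho}
 \bigl(1+O(|\rho|^{-1})\bigr)\biggr)+O(x^{\sigma-\delta}\log^2x).
\end{equation}
\end{lem}

\begin{proof}
For nonprincipal $\chi'$ modulo $q$ we have \cite[Chs.~16 and 19]{Da}
\begin{equation}\label{classical}
 \sum_{p\le x}\chi'(p)\log p=-\sum_{|\im\rho|\le x}\frac{x^\rho}\rho+O(\sqrt x),
 \qquad \sum_{|\im\rho|\le x}\frac1{|\rho|}\ll\log^2x,
\end{equation}
where $\rho$ runs over the zeros of $L(s,\chi')$ with $0<\re\rho<1$. Those
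with $\re\rho<\sigma-\delta$ contribute $O(x^{\sigma-\delta}\log^2x)$. By
hypothesis and conjugation, the only others are the points of $\B$ when
$\chi'=\chi$, and their conjugates when $\chi'=\overline\chi$. For these we
may drop the condition $|\im\rho|\le x$ at a cost of $O(\sqrt x)$, since
$|x^\rho/\rho|\le\sqrt x\,|\rho|^{-1/2}$ when $|\rho|>x$. Hence, by
orthogonality,
\begin{align*}
 \Theta(x)&:=\phi(q)\sum_{p\le x}
 \bigl(1_{p\equiv a\ (q)}-1_{p\equiv b\ (q)}\bigr)\log p\\
 &\phantom{:}=-2\re\biggl(\overline c\sum_{\rho\in\B}\frac{x^\rho}\rho\biggr)
 +O(x^{\sigma-\delta}\log^2x).
\end{align*}
Insert this in
$\Delta(x)=\Theta(x)/\log x+\int_2^x\Theta(t)\,dt/(t\log^2t)$ and integrate
termwise. An integration by parts gives
$\int_2^x t^{\rho-1}(\log t)^{-2}\,dt\ll|x^\rho/\rho|(\log x)^{-2}$ uniformly
for $\frac12\le\re\rho\le1$, and \eqref{EF} follows.
\end{proof}

{\bf Remark.} For Theorem \ref{zeta}, take $c=e^{i\xi}=\pm1$,
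$\Delta(x)=c(\pi(x)-\li(x))$ and $\Theta(x)=c(\sum_{p\le x}\log p-x)$. Then
\eqref{classical} holds for $\sum_{p\le x}\log p-x$ and the zeros of $\zeta$
\cite[Chs.~15 and 17]{Da}, and the partial summation formula holds up to an
additive constant. So \eqref{EF} is valid in this case too.

\medskip

The $j$th block will enter \eqref{EF} with the weight
$w_j(x)=j^3x^{-\delta_j}/\gamma_j$. These weights are sharply concentrated.

\begin{pro}\label{weights}
There is a constant $C$ such that, for large $X$ and
$J=\lfloor(\log X)^{1/16}\rfloor$,
\[
 w_J(X)=e^{-2J^8+O(J^7)}\qquad\text{and}\qquad
 \sum_{|j-J|>C\sqrt J}j^3w_j(X)\ll e^{-J}w_J(X).
\]
\end{pro}

\begin{proof}
The first estimate is immediate from \eqref{param}. Put $t=\delta_j^{-1/8}$
and $M=\max(t,J)$. Then $t=j+O(1)$, so
$-\log w_j(X)\ge J^{16}/t^8+t^8-O(t^7)$. Since $|J^8-t^8|\ge|J-t|M^7$, we get
for every $j$
\[
 \log\frac{w_J(X)}{w_j(X)}\ge\frac{(J^8-t^8)^2}{t^8}-O(M^7)
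 \ge M^6\bigl((J-t)^2-O(M)\bigr).
\]
As $M\le J+|J-t|$, the last factor is at least $2$ when $|j-J|>C\sqrt J$ and
$C$ is large. For such $j$ we have $w_j(X)/w_J(X)\le e^{-2M}\ll e^{-J-j}$.
Now multiply by $j^3$ and sum.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{zeta}}\label{sec:proof}

By dyadic decomposition, both theorems follow if $\Delta(x)<0$ for all
$x\in[X,2X]$ outside a set of measure $o(X)$. We deduce this from \eqref{EF}
alone.

For $|z|=1$, summing two geometric progressions gives
\begin{equation}\label{geometric}
 K_N(z):=\frac1N\sum_{n=1}^N(z+\dots+z^n)
 =\frac z{1-z}-\frac{z^2(1-z^N)}{N(1-z)^2},
\end{equation}
the last equality requiring $z\ne1$. Clearly $|K_N(z)|\le N$, and the
coefficient of $z^k$ is $(N+1-k)/N$. Substitute
$1/\rho_{j,k}=(1+O(1/\gamma_j))/(ik\gamma_j)$ in \eqref{EF}. Since
$i\overline c=|c|e^{-i(\xi-\pi/2)}$ and $j^3/\gamma_j\ll1/j$, we obtain
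\begin{equation}\label{blocks}
 \frac{\Delta(x)\log x}{2|c|x^\sigma}
 =\sum_j w_j(x)\Bigl\{\re\bigl(e^{i\omega_j}K_{j^3}(z_j)\bigr)+O(1/j)\Bigr\}
 +O(x^{-\delta}\log^2x),
\end{equation}
where $z_j=x^{i\gamma_j}$ and $\omega_j=\theta_j\log x-(\xi-\pi/2)$.

Let $X$ be large and $x\in[X,2X]$, so that
$\frac12w_j(X)\le w_j(x)\le w_j(X)$. With $J$ and $C$ as in Proposition
\ref{weights}, put
\[
 I=\{j:|j-J|\le C\sqrt J\},\qquad W=\sum_{j\in I}w_j(X).
\]
By that proposition, the terms with $j\notin I$ and the final error term
contribute $o(W)$ to \eqref{blocks}. For $j\in I$ we have
$\log x=j^{16}(1+O(J^{-1/2}))$, and so $\omega_j\ll J^{-1/2}$ by
\eqref{param}.

We measure how close the points $z_j$ come to $1$ by
\[
 g_j(x)=\min\Bigl(J,\frac1{|1-z_j|}\Bigr),\qquad
 G(x)=\sum_{j\in I}\Bigl(\frac{w_j(X)}W+\frac1{\sqrt J}\Bigr)g_j(x).
\]
The substitution $v=\gamma_j\log x$ gives
\[
 \int_X^{2X}g_j(x)\,dx\le\frac{2X}{\gamma_j}
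 \int_{\gamma_j\log X}^{\gamma_j\log2X}
 \min\Bigl(J,\frac1{2|\sin(v/2)|}\Bigr)dv\ll X\log J,
\]
because the range is covered by $O(\gamma_j)$ periods, each contributing
$O(\log J)$. The coefficients in $G$ have sum $O(1)$. For fixed
$\eps\in(0,1)$, Markov's inequality therefore shows that $G(x)\le\eps\sqrt J$
outside a set of measure $O(\eps^{-1}XJ^{-1/2}\log J)=o(X)$.

Suppose that $G(x)\le\eps\sqrt J$. For each $j\in I$ we then have $g_j(x)<J$,
so that $g_j(x)=1/|1-z_j|$, and \eqref{geometric} gives
$K_{j^3}(z_j)=z_j/(1-z_j)+O(1/J)$. The fraction $z_j/(1-z_j)$ has real part
$-\frac12$ and modulus $g_j(x)$. Hence
\begin{equation}\label{oneblock}
 \re\bigl(e^{i\omega_j}K_{j^3}(z_j)\bigr)
 =-\frac12+O\Bigl(\frac{g_j(x)}{\sqrt J}+\frac1J\Bigr),
\end{equation}
and the right side of \eqref{blocks} is at most
\[
 -\frac W4+O\Bigl(\frac{WG(x)}{\sqrt J}\Bigr)+o(W)
 =\Bigl(-\frac14+O(\eps)+o(1)\Bigr)W.
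\]
This is negative when $\eps$ is a small enough constant and $X$ is large.
Both theorems follow.\qed

\medskip

{\bf Remark.} In passing from (4.5) to (4.6) in the arXiv version of
\cite{FKL}, the factors $e^{i\omega_j}=1+o(1)$ are taken outside the real
part. This neglects $\sin\omega_j\cdot\im K_{j^3}(z_j)$, although
$|\im K_{j^3}(z_j)|$ can be of order $J^{3/2}$ on the set $\Omega$ used there.
In \eqref{oneblock} this quantity is covered by the term $g_j(x)/\sqrt J$.

\end{document}
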